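\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\supp}{supp}

\title{On the Weinstein conjecture in Liouville manifolds with cotangent fibers}
\author{Claude}
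\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Weinstein conjecture for hypersurfaces of restricted contact type in $T^*Q\times W$, where $Q$ is any closed manifold which is not simply connected and $W$ is any stably polarizable Liouville manifold. The result extends to twisted products with fiber $T^*Q$ and arbitrary monodromy, provided that some loop in $Q$ remains noncontractible. More precisely, either the hypersurface has a contractible Reeb orbit, or it has one in every noncontractible class coming from $Q$. Neither $W$ nor the domain bounded by the hypersurface is assumed to be Weinstein or nondegenerate. An example shows that this dichotomy fails when $T^*Q$ is the base instead of the fiber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cotangent fibers}

A closed hypersurface $\Sigma$ in an exact symplectic manifold $(M,\omega)$ has \emph{restricted contact type} if some global primitive of $\omega$ restricts to a contact form on $\Sigma$. The Weinstein conjecture \cite{Wei} predicts that $\Sigma$ carries a closed Reeb orbit. Our goal is to prove this for all such hypersurfaces in the following class of Liouville manifolds.

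\begin{defn}\label{defn:fibers}
A Liouville manifold $M$ has \textbf{cotangent fibers} if its core lies in a connected coisotropic submanifold $E$ whose characteristic foliation is a smooth fiber bundle
\[
 Q\longrightarrow E\longrightarrow W
\]
with closed connected fibers. We require the reduced symplectic manifold $W$ to be exact and \textbf{stably polarizable}, meaning that $TW\oplus\C^j\cong V\otimes\C$ for some $j$ and some real vector bundle $V$.
\end{defn}

Near $E$, such a manifold is a bundle over $W$ with fiber $T^*Q$. The basic example is the product of $T^*Q$ with a stably polarizable Liouville manifold. Every bundle of closed connected manifolds over a stably polarizable Weinstein domain gives another (Example \ref{eg:bundle}). Reeb orbits below may be multiply covered.

\begin{thm}\label{thm:main}
Let $M$ be a Liouville manifold of dimension at least four with cotangent fibers, and let $\gamma$ be a loop in $Q$ which is not contractible in $E$. Then every closed hypersurface of restricted contact type in $M$ carries a closed Reeb orbit which, as a loop in $M$, is either contractible or freely homotopic to $\gamma$.
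\end{thm}

The first alternative is needed, as a small sphere shows. For products, the theorem reads as follows.

\begin{cor}\label{cor:product}
Let $Q$ be a closed connected manifold with $\pi_1(Q)\ne1$, and let $W$ be a connected, stably polarizable Liouville manifold of positive dimension. Then the Weinstein conjecture holds for every closed hypersurface $\Sigma\subset T^*Q\times W$ of restricted contact type. If no Reeb orbit of $\Sigma$ is contractible in $T^*Q\times W$, then every nontrivial conjugacy class in $\pi_1(Q)\times\{1\}$ contains a Reeb orbit.
\end{cor}

This includes all hypersurfaces of contact type with $H^1(\Sigma;\R)=0$, which is the hypothesis in Weinstein's original formulation.

The proof compares periodic orbits in different homotopy classes. We embed a stabilization of the problem in the cotangent bundle of a closed manifold $P$ which is fibered by copies of $Q$. We then push $\Sigma$ toward the core with the Liouville flow, carrying along a Hamiltonian of fixed height. Since $\Sigma$ has restricted contact type, the time one maps form an isotopy which is positive up to a summable error. Their sheaf quantizations therefore have a direct limit, and this limit is locally constant along $Q$.

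Orbits in the class of $\gamma$ are detected by integrating the limit over the graph of the corresponding deck transformation. Contractible orbits are detected by integrating it over the diagonal. Local constancy along $Q$ implies that if the first integral vanishes for all local coefficient systems, then so does the second. Without contractible Reeb orbits, however, the second is nonzero.

\subsection{Discussion}

\subsubsection{Earlier work}
Hofer and Viterbo proved the conjecture for hypersurfaces of contact type in $T^*Q$ which enclose the zero section \cite{HV}. Viterbo removed the enclosing condition when $Q$ is simply connected \cite{Vit97}. Further results in cotangent bundles use higher homotopy \cite{AFO,FP,BDHO} or a circle action \cite{Irie}. For products, the classical results concern a factor $\C^l$ \cite{FHV} or a subcritical Stein factor \cite{Oan}; see also \cite{Vit99}.

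These mechanisms are unavailable when $Q$ is, for instance, hyperbolic. The purpose of Theorem \ref{thm:main} is to treat such fibers over a general base and with general monodromy. The base may be a point, but we claim no priority for that special case.

Several of our ideas have precedents. Kragh showed that the symplectic homology of a nearby Lagrangian spreads out to a local system over the base \cite{Kra}. The use of a high codimension embedding to bring in sheaves is due to Shende \cite{She}, and limits of sheaves under the Liouville flow appear in work of Nadler and Shende \cite{NS}. Direct limits along positive isotopies are developed by Kuo \cite{Kuo}. The sheaves themselves are those of Tamarkin \cite{Tam} and Guillermou--Kashiwara--Schapira \cite{GKS}.

\subsubsection{Stop removal and degenerate domains}
Suppose that $\Sigma$ bounds a Weinstein domain $X$ inside a Weinstein manifold. Then $X$ can be studied through Sylvan's stop removal theorem \cite{Syl}, its extension in \cite{GPS}, and the resulting description of the Viterbo functor \cite{Syl2}. That route depends on nondegeneracy, which expresses closed strings in terms of Lagrangians.

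In our setting both $X$ and $W$ may be general Liouville manifolds, and these need not be Weinstein even when their topology allows it \cite{Xu}. The limiting sheaf of Section \ref{ch:orbits} takes the place of the Viterbo bimodule. Lemma \ref{lem:sections} takes the place of nondegeneracy, and it is applied only in the $Q$ direction.

\subsubsection{Fiber versus base}
The two factors of $T^*Q\times W$ play different roles when the product is twisted.

\begin{prop}\label{prop:base}
There is an $8$-dimensional Liouville manifold which is a flat bundle of Liouville manifolds over $T^*S^1$, and whose contact boundary has a contact form with the following property. Every closed Reeb orbit is noncontractible, and every closed Reeb orbit has degree zero over $S^1$.
\end{prop}

\subsubsection{What is not proved}
We do not prove the Weinstein conjecture for all Liouville fillable contact manifolds. Nor do we treat hypersurfaces of contact type which are not of restricted contact type, since for those the error in Proposition \ref{prop:squeeze} need not be summable. Stable polarizability is used only in Proposition \ref{prop:embed}, and we do not know whether it is necessary.

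\subsection{Outline of the paper}
Section \ref{ch:setup} turns a hypersurface into a family of Hamiltonians on a cotangent bundle, which we call a squeezing family. Section \ref{ch:sheaves} collects the sheaf theory. In Section \ref{ch:orbits} we find periodic orbits in every squeezing family and deduce Theorem \ref{thm:main}. Section \ref{ch:base} proves Proposition \ref{prop:base}.

\section{Geometric setup}\label{ch:setup}

\subsection{Liouville manifolds}

Liouville manifolds $(M,\lambda)$ are completions of compact Liouville domains. We write $\omega=d\lambda$, denote the Liouville vector field by $Z$, and denote its time $r$ flow by $\phi^r$. The \textbf{core} is the maximal compact $Z$-invariant set. If $A\subset M$ is compact, then $\phi^{-r}(A)$ lies in any given neighborhood of the core for all large $r$.

Hamiltonian vector fields satisfy $\imath_{X_H}\omega=-dH$, so that $\lambda(X_H)=dH(Z)$. Cotangent bundles carry the form $\lambda_{can}=p\,dx$.

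\begin{eg}\label{eg:bundle}
Let $E\to W$ be a bundle with closed connected fiber $Q$ over a connected, stably polarizable Weinstein domain with Lyapunov function $\psi$. Choose a connection and a fiberwise metric which are products near the critical points of $\psi$. The connection extends the tautological form on the fibers of the vertical cotangent bundle to the total space. Adding $\lambda_W$ gives a Liouville form near the zero section $E$.

Its Liouville field is tangent to $E$ and projects to $Z_W+O(|p|)$. Thus $Z(|p|^2)=O(|p|^2)$ everywhere, while $Z(|p|^2)=2|p|^2$ near the critical points. For large $b$, the function $e^{b\psi}|p|^2$ therefore increases strictly along $Z$ wherever $|p|$ is small and nonzero. A small sublevel set is a Liouville domain with corners whose core lies in $E$, and its completion has cotangent fibers.
\end{eg}

For the rest of this section, $M$ and $\gamma$ are as in Theorem \ref{thm:main}.

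\subsection{Embedding in a cotangent bundle}

For a fiber bundle $P\to N$, let $C\subset T^*P$ be the set of covectors which vanish on the fibers. It is coisotropic, and its characteristic fibration is the natural map $C\to T^*N$.

Fix a compact connected codimension zero submanifold $W_0\subset W$ whose interior contains the image of the core. Let $E_0$ be the part of $E$ lying over this interior.

\begin{prop}\label{prop:embed}
There are a closed connected manifold $N$, a smooth map $\varrho\colon N\to W$, a tubular neighborhood $\cU$ of $E_0$ in $M$, an open ball $B\subset\C^k$ centered at the origin, and a codimension zero symplectic embedding
\[
 e\colon\cU\times B\to T^*P,\qquad P=\varrho^*E,
\]
with the following properties.
\begin{enumerate}
\item $e(E_0\times B)\subset C$.
\item The composition $\cU\times B\to T^*P\to P\to E$ is homotopic to the projection onto $E_0\subset E$.
\end{enumerate}
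\end{prop}

\begin{proof}
Let $W_1\subset W$ be a slightly larger copy of $W_0$. Over $W_1$, choose a real vector bundle $V'$ of large rank with $TW\oplus V'\cong V\oplus\R^a$ as real bundles. Pull $V'$ back to the double of $W_1$ by the fold map, and let $N$ be the sphere bundle of $V'\oplus\R$. (If $W$ is a point, $N$ is a sphere.) Let $\varrho$ be a smoothing of the natural map $N\to W_1$.

The $\R$ summand gives an embedding $j\colon W_1\to N\subset T^*N$ such that $\varrho\circ j$ is homotopic to the inclusion. As symplectic bundles,
\begin{equation}\label{eq:splitting}
 j^*T(T^*N)\cong(V\oplus\R^a)\otimes\C\cong TW\oplus\C^k .
\end{equation}

We now apply Gromov's theorem on isosymplectic embeddings \cite[Theorem 12.1.1]{EM}. It concerns an embedding of codimension at least four which respects the cohomology classes of the symplectic forms, and whose differential is homotopic through monomorphisms to a symplectic monomorphism. Such an embedding is isotopic to an isosymplectic one, whose differential is homotopic through symplectic monomorphisms to the given one.

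Here both forms are exact. Since $k$ is large, $dj$ is homotopic through monomorphisms to the inclusion of the first summand in \eqref{eq:splitting}. We obtain an isosymplectic embedding of the interior of $W_1$, homotopic to $j$, with trivial symplectic normal bundle. After shrinking $W_1$ slightly, the symplectic neighborhood theorem extends it to a codimension zero symplectic embedding $i\colon W_1\times B\to T^*N$.

The bundle $C\to T^*N$ is the pullback of $E$ along $T^*N\to N\to W$. The composition of this map with $i$ is homotopic to the projection $W_1\times B\to W$. Lifting the homotopy gives a bundle isomorphism
\[
 E|_{W_1}\times B\cong i^*C
\]
whose composition with $C\to P\to E$ is homotopic to the projection. This isomorphism preserves the presymplectic forms, because both are pulled back from $W_1\times B$. By the uniqueness of coisotropic neighborhoods \cite{Got}, it extends to a symplectomorphism between neighborhoods in $M\times B$ and $T^*P$. After shrinking $B$, its domain contains a set of the form $\cU\times B$.
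\end{proof}

We will not need $e$ to be exact.

\subsection{Squeezing families}

\begin{defn}\label{defn:squeeze}
Let $P\to N$ be a bundle of closed connected manifolds with connected fibers, and fix a metric on $P$. A \textbf{squeezing family} of height $s>0$ is a smooth family of functions $H_r\colon T^*P\to[-s,0]$, for $r\ge0$, which are supported in a fixed compact set and satisfy the following conditions.
\begin{enumerate}
\item\label{cd:crit} The critical values of each $H_r$ are exactly $0$ and $-s$.
\item\label{cd:supp} Covectors in $\supp H_r$ have norm at most $\varepsilon_r$ when restricted to the fibers of $P\to N$, where $\varepsilon_r\to0$ as $r\to\infty$.
\item\label{cd:mono} There is a smooth function $c\ge0$ with $\int_0^\infty c(r)\,dr<s/4$ such that
\[
 \int_0^1(\partial_rH_r)(z(u))\,du\ge-c(r)
\]
for every trajectory $z$ of $X_{H_r}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:squeeze}
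Let $\Sigma\subset M$ be a closed connected hypersurface of restricted contact type, and let $P$ be as in Proposition \ref{prop:embed}. Then there is a squeezing family on $T^*P$ with the following property. For every nonconstant $1$-periodic orbit $z$ of any $H_r$, the image of $z$ under $T^*P\to P\to E\subset M$ is freely homotopic to a closed Reeb orbit of $\Sigma$.
\end{prop}

\begin{proof}
Choose a function $\beta\colon B\to[0,1]$ of $|v|^2$ which is compactly supported, equals $1$ near the origin, and has no critical values other than $0$ and $1$. Its Hamiltonian flow rotates each sphere about the origin. Fix $s>0$ so small that the flow of $s\beta$ has angular speed less than $2\pi$ everywhere.

We next put $\Sigma$ in a convenient position. Let $\lambda'$ be a primitive of $\omega$ which is a contact form on $\Sigma$. Represent $[\lambda'-\lambda]\in H^1(M;\R)$ by a closed form which, on the cylindrical end, is pulled back from the contact boundary. Its $\omega$-dual vector field is bounded in a cylindrical metric, and hence complete. Its time one map $\Psi$ is symplectic and satisfies $[\Psi^*\lambda-\lambda]=[\lambda'-\lambda]$. Replacing $\Sigma$ by $\Psi(\Sigma)$, we may assume that
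\[
 \lambda'=\lambda+df.
\]

The hypersurface $\phi^{-r}(\Sigma)$ then has contact type for $\lambda+df_r$, where $f_r=e^{-r}f\circ\phi^r$. For large $r$ it lies in $\cU$. Write $\dim M=2n$. We have $H_{2n-1}(\cU;\Z/2)=0$, because $E_0$ either has dimension less than $2n-1$ or is connected and noncompact. Indeed, if $\dim E=2n-1$, then $W$ is exact and of positive dimension. It follows that $\Sigma$ bounds a compact domain $X$. By Stokes's theorem, the Liouville field of $\lambda'$ points out of $X$.

Replacing $X$ by $\phi^{-r}(X)$ and $f$ by $f_r$ for a large $r$, we may assume that $\bigcup_{r\ge0}\phi^{-r}(X)$ has compact closure in $\cU$ and that
\begin{equation}\label{eq:small}
 2\max_X|f|<s/4.
\end{equation}
None of these replacements changes the free homotopy classes of the Reeb orbits.

Let $h\colon M\to[0,1]$ be supported in the interior of $X$ and equal to $1$ on the complement in $X$ of a Liouville collar for $\lambda'$. On the collar, take $h$ to be a nonincreasing function of the radial coordinate, with no critical values other than $0$ and $1$. Put $h_r=h\circ\phi^r$ and
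\[
 H_r(x,v)=-s\,h_r(x)\,\beta(v),\qquad(x,v)\in\cU\times B.
\]
We regard this as a function on $T^*P$ by means of $e$. Condition \eqref{cd:crit} is immediate. Condition \eqref{cd:supp} holds because $\phi^{-r}(X)$ approaches the core, which lies in $E_0$.

The flow of $H_r$ preserves both $h_r$ and $\beta$. On the $M$ factor, a trajectory is either constant or a positively reparametrized Reeb trajectory of $\lambda+df_r$ on a regular level of $h_r$. On the $B$ factor, it rotates with angular speed less than $2\pi$. A nonconstant $1$-periodic orbit is therefore a closed Reeb orbit of such a level, times a constant. These levels are carried to $\Sigma$ by Liouville flows, which preserve oriented characteristics. Together with Proposition \ref{prop:embed}(2), this proves the assertion about orbits.

It remains to verify \eqref{cd:mono}. Viewing $Z$, $\lambda$ and $f_r$ as objects on the product, we have
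\[
 \partial_rH_r=dH_r(Z)=\lambda(X_{H_r})=(\lambda+df_r)(X_{H_r})-df_r(X_{H_r}).
\]
The first term on the right is nonnegative by the preceding paragraph. The second is a total derivative along trajectories, and nonconstant trajectories stay in $\phi^{-r}(X)\times B$. Thus \eqref{cd:mono} holds with $c(r)=2e^{-r}\max_X|f|$, whose integral is less than $s/4$ by \eqref{eq:small}.
\end{proof}

\section{Sheaves}\label{ch:sheaves}

\subsection{Microsupport}

Let $\kk=\Z/2$. A \textbf{sheaf} is an object of the unbounded derived $\infty$-category of sheaves of $\kk$-vector spaces, and all functors are derived. A \textbf{local system} is a locally constant sheaf in this sense, with no finiteness condition. Equivalently, it is a functor from the homotopy type of the manifold to complexes of vector spaces \cite[Appendix A]{Lur}.

We use the following properties of the microsupport. They come from \cite[Sections 5.2 and 5.4]{KS}; see \cite{RS,GV,Kuo} for the unbounded setting and for (M4).

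\begin{enumerate}
\item[(M1)] If $q$ is proper on the support of $\cF$, then every covector in $\ms(q_!\cF)$ pulls back, at some point of the fiber, to a covector in $\ms(\cF)$.
\item[(M2)] Let $i$ be the inclusion of a submanifold of codimension $d$ which is \emph{noncharacteristic} for $\cF$, meaning that $\ms(\cF)$ contains no nonzero conormal vector. Then $\ms(i^*\cF)$ consists of restrictions of covectors in $\ms(\cF)$, and $i^!\cF\cong i^*\cF[-d]$. Similarly, $\ms(\cF\otimes\cF')\subset\ms(\cF)+\ms(\cF')$ whenever $\ms(\cF)\cap-\ms(\cF')$ lies in the zero section.
\item[(M3)] If every covector in $\ms(\cF)$ vanishes on the fibers of a submersion, then $\cF$ is locally a pullback from the target. In particular, it is locally constant on each fiber.
\item[(M4)] Sheaves with microsupport in a given closed conic set are closed under colimits. In particular, tensoring with a local system does not enlarge the microsupport.
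\item[(M5)] Let $\cF$ be a sheaf on $Y\times I$, where $I$ is an open interval with coordinate $r$ and dual coordinate $\sigma$. Write $\cF_r$ for its restriction to $Y\times\{r\}$ and $q$ for the projection to $Y$. If $\sigma\le0$ on $\ms(\cF)$, then for $r\le r'$ the first of the restriction maps
\[
 \cF_r\longleftarrow q_*\bigl(\cF|_{Y\times[r,r']}\bigr)\longrightarrow\cF_{r'}
\]
is an isomorphism.
\end{enumerate}

The resulting map $\cF_r\to\cF_{r'}$ is the \textbf{continuation map}. It is an isomorphism if $\cF$ is locally constant in $r$. By base change, it commutes with restriction, tensor product and $!$-pushforward in the $Y$ variable. If instead $\sigma\ge0$, there are continuation maps in the opposite direction.

\subsection{The kernel of an isotopy}

Let $P$ be a closed connected manifold with universal cover $\widetilde P$ and deck group $\pi$. Set
\[
 \cP=(\widetilde P\times\widetilde P)/\pi,\qquad P_g=\{[gy,y]\mid y\in\widetilde P\}\subset\cP\quad(g\in\pi).
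\]
The manifold $\cP$ covers $P\times P$, and the $P_g$ are the components of the preimage of the diagonal. In particular, each $P_g$ is a properly embedded submanifold which covers $P$, and $P_1=P$.

Let $F_r$, for $r\in\R$, be a time-dependent Hamiltonian on $T^*P$ which is supported in a fixed compact set and vanishes for $r\le-1$. Let $\chi_r$ be its flow, starting from $\chi_{-1}=\mathrm{id}$, and let $\widetilde\chi_r$ be the lifted isotopy of $T^*\widetilde P$. The action
\[
 A_r(z)=\int_{-1}^r\bigl(F_u-\lambda_{can}(X_{F_u})\bigr)(\chi_u(z))\,du
\]
is the unique compactly supported primitive of $\lambda_{can}-\chi_r^*\lambda_{can}$. We use the same letters for the lifts of $F_r$ and $A_r$.

Points of $\cP\times\R\times\R$ will be written $([x,y],t,r)$, and covectors $(\xi,\eta,\tau,\sigma)$.

\begin{prop}\label{prop:kernel}
There is a sheaf $\cK$ on $\cP\times\R\times\R$ with the following properties.
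\begin{enumerate}
\item[(K1)] $\cK_{-1}=\kk_{P_1\times[0,\infty)}$.
\item[(K2)] Each nonzero covector in $\ms(\cK)$ is of one of two kinds. Those of the first kind have $\tau=\sigma=0$ and lie over $P_1\times[0,\infty)\times\R$. Those of the second kind have $\tau>0$ and satisfy
\[
 (x,\xi/\tau)=\widetilde\chi_r(z),\qquad t=A_r(z),\qquad\sigma=-\tau F_r(\widetilde\chi_r(z)),\qquad\text{where }z=(y,-\eta/\tau).
\]
\item[(K3)] For $r$ in a bounded interval, $\cK_r$ is supported in a fixed set of the form $(\text{compact})\times[t_0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\widehat F_r=\tau F_r(x,\xi/\tau)$, extended by zero over $\tau=0$, is smooth and homogeneous on the complement of the zero section in $T^*(\widetilde P\times\R)$. Its flow $\Phi_r$ preserves $\tau$ and is the identity where $\tau=0$. Where $\tau\ne0$, it covers $\widetilde\chi_r$ and translates $t$ by $A_r$.

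By \cite[Theorem 3.7]{GKS}, there is a unique sheaf $K$ on $(\widetilde P\times\R)^2\times\R$ which is the constant sheaf on the diagonal at $r=-1$ and whose nonzero microsupport lies in
\[
 \bigl\{\bigl(\Phi_r(w),\,-w,\,(r,-\widehat F_r(\Phi_r(w)))\bigr)\bigr\}.
\]
Here $-w$ is the opposite covector. Restriction to $r=-1$ induces an isomorphism on the complex of endomorphisms of $K$ \cite[Proposition 3.12]{GKS}. Hence $K$ is unique up to contractible choice, and it is equivariant for the diagonal action of $\pi$.

The sheaf $K$ is locally constant away from the projection of its nonzero microsupport. Moving in the $r$ direction from $r=-1$, we see that on each bounded $r$-interval it is supported within a bounded distance of the diagonal.

Let $t_2$ be the coordinate on the second copy of $\R$. Tensor $K$ with $\kk_{\{t_2\ge0\}}$ and push forward along $t_2$. This projection is proper on the support, and the result descends to a sheaf $\cK$ satisfying (K1) and (K3). Property (K2) follows from (M1) and (M2). Indeed, the locus $t_2=0$ contributes covectors with $\tau\ge0$, and the locus $t_2>0$ contributes only covectors with $\tau=0$. The nonzero covectors with $\tau=0$ have $\sigma=0$, $x=y$ and $t=t_2\ge0$.
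\end{proof}

Over $\{t<0\}$, every nonzero covector in $\ms(\cK)$ has $\tau>0$. Thus the submanifolds $P_g\times(-\infty,0)\times\R$ are noncharacteristic. The slices $\{r=\text{const}\}$ are noncharacteristic everywhere.

\subsection{Sheaves which are locally constant on fibers}

\begin{lemma}\label{lem:sections}
Let $\cR\to P$ be a smooth fiber bundle with connected base and connected, possibly noncompact fibers. Let $\cG$ be a sheaf on $\cR$ which is locally constant on each fiber. Let $i\colon S\hookrightarrow\cR$ be a nonempty, properly embedded submanifold for which $S\to P$ is a covering. Then the following are equivalent.
\begin{enumerate}
\item $\Gamma_c(S;i^*\cG\otimes L)=0$ for every local system $L$ on $S$.
\item $\Gamma_c(\cR;\cG\otimes L')=0$ for every local system $L'$ on $\cR$.
\end{enumerate}
In particular, the first condition is independent of $S$.
\end{lemma}

\begin{proof}
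Let $d$ be the dimension of the fibers, which is also the codimension of $S$. Restriction of local systems along $i$ has a left adjoint $i_\natural$, given by homotopy Kan extension. On local systems we have $i^!\cong i^*[-d]$. The unit $L\to i^*i_\natural L$ is therefore adjoint to a map of sheaves
\[
 i_!L\longrightarrow i_\natural L[d].
\]
We claim that it induces an isomorphism
\begin{equation}\label{eq:sections}
 \Gamma_c(S;i^*\cG\otimes L)\cong\Gamma_c(\cR;\cG\otimes i_\natural L)[d].
\end{equation}

By proper base change along $\cR\to P$, it suffices to check this on a fiber $Y$. Let $j\colon D\hookrightarrow Y$ be the inclusion of the discrete set $S\cap Y$. Both $S\to P$ and $\cR\to P$ are fibrations, so $D$ is the homotopy fiber product of $S$ and $Y$ over $\cR$. Consequently $(i_\natural L)|_Y\cong j_\natural(L|_D)$.

Now $S$ is transverse to $Y$ and $\cG|_Y$ is a local system. Poincar\'e duality on $Y$ thus identifies the map in question with the map of chains
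\[
 C_*\bigl(D;\cG|_D\otimes L|_D\bigr)\longrightarrow C_*\bigl(Y;\cG|_Y\otimes j_\natural(L|_D)\bigr).
\]
This is an isomorphism by the projection formula for $j_\natural$, which proves \eqref{eq:sections}.

It follows at once that (2) implies (1). Conversely, $\cR$ is connected, so a local system on $\cR$ which vanishes on $S$ is zero. Hence the objects $i_\natural L$ generate all local systems under colimits. Since $\Gamma_c(\cR;\cG\otimes-)$ preserves colimits, (1) implies (2).
\end{proof}

\section{Closed orbits}\label{ch:orbits}

\subsection{Statement of the theorem}

The Hamiltonian form of Theorem \ref{thm:main} is the following.

\begin{thm}\label{thm:squeeze}
Let $H_r$ be a squeezing family for $P\to N$, and let $g\in\pi_1(P)$ be a nontrivial element represented by a loop in a fiber. Then some $H_r$ has a nonconstant $1$-periodic orbit whose projection to $P$ is either contractible or in the conjugacy class of $g$.
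\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Sigma$ is connected. Take $P$ and $H_r$ from Propositions \ref{prop:embed} and \ref{prop:squeeze}. The map $P\to E$ is a diffeomorphism on fibers, and $W$ is connected. Thus some loop $g$ in a fiber of $P$ maps to a loop which is freely homotopic to $\gamma$ in $E$. It is nontrivial in $\pi_1(P)$ because $\gamma$ is nontrivial in $\pi_1(E)$. Theorem \ref{thm:squeeze} gives a periodic orbit, and Proposition \ref{prop:squeeze} converts it to the required Reeb orbit.
\end{proof}

We prove Theorem \ref{thm:squeeze} by contradiction. \emph{For the rest of this section, assume that no such orbit exists.}

After reparametrizing, we may assume that $H_r=H_0$ for $0\le r\le1$; this preserves the conditions of Definition \ref{defn:squeeze}. For $r\le0$, put $H_r=a(r)H_0$. Here $a$ is smooth and nondecreasing, vanishes for $r\le-1$, and equals $1$ for $r\ge0$.

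Let $\chi_r^u$ be the time $u$ flow of $H_r$, and let $\chi_r=\chi_r^1$. By the usual formula for the variation of a flow, the isotopy $r\mapsto\chi_r$ is generated by the Hamiltonian $F_r$ with
\[
 F_r\circ\chi_r=\int_0^1(\partial_rH_r)\circ\chi_r^u\,du.
\]
Therefore
\begin{equation}\label{eq:F}
 -sa'(r)\le F_r\le0\quad(r\le1),\qquad\qquad F_r\ge-c(r)\quad(r\ge0).
\end{equation}
Let $\cK$ be the sheaf which Proposition \ref{prop:kernel} assigns to $F$.

By continuity in $r$, the lift $\widetilde\chi_r$ is the time one map of the lift of $H_r$. By uniqueness of compactly supported primitives,
\[
 A_r=\int_0^1\bigl(H_r-\lambda_{can}(X_{H_r})\bigr)\circ\chi_r^u\,du.
\]
In particular, $A_r=H_r$ at critical points of $H_r$, and $A_r=0$ outside $\supp H_r$.

\subsection{Traces}

For $g'\in\pi$ and a local system $L$ on $P_{g'}$, define a sheaf on $(-\infty,0)\times(0,\infty)$ by
\[
 \cA^{g',L}=q_!\bigl(\cK|_{P_{g'}\times(-\infty,0)\times(0,\infty)}\otimes L\bigr),
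\]
where $q$ is the projection to the coordinates $(t,r)$. We abbreviate $\cA^{1,\kk}$ to $\cA$.

\begin{lemma}\label{lem:traces}
The following hold.
\begin{enumerate}
\item $\cA^{g,L}=0$ for every local system $L$ on $P_g$.
\item $\cA$ vanishes for $t<-s$ and is locally constant for $-s<t<0$. Every nonzero covector in $\ms(\cA)$ has $\tau>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction defining $\cA^{g',L}$ is noncharacteristic, and $q$ is proper on its support by (K3). By (M1), (M2) and (M4), a nonzero covector in $\ms(\cA^{g',L})$ comes from a covector of the second kind in (K2) for which $(\xi,\eta)$ vanishes on $TP_{g'}$. It therefore has $\tau>0$, and it lies over a point $(t,r)$ for which there is some $z\in T^*\widetilde P$ with
\[
 \widetilde\chi_r(z)=g'z,\qquad A_r(z)=t.
\]
Such a point $z$ gives a $1$-periodic orbit of $H_r$ in the class of $g'$.

For $g'=g$ there are no such orbits, since constant orbits are contractible. Thus $\cA^{g,L}$ is locally constant. For $g'=1$ all such orbits are constant, so $t$ is a negative critical value of $H_r$, and hence $t=-s$. In both cases, (K3) shows that for each $r$ the sheaf vanishes when $t$ is sufficiently negative. The lemma follows.
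\end{proof}

\begin{lemma}\label{lem:nonzero}
The sheaf $\cA$ is nonzero on $(-s,0)\times(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose not. Then the slice $\cA_1$ is supported at the single point $t=-s$. A nonzero sheaf supported at a point has microsupport in both directions, so Lemma \ref{lem:traces} forces $\cA_1=0$. We will deduce that $\cK_{-1}$ is a retract of $\cK_1$.

For $r\le1$, (K2) and \eqref{eq:F} give $0\le\sigma\le sa'(r)\tau$ on $\ms(\cK)$. In particular, $\cK$ is constant in $r$ on $[0,1]$. The lower bound gives a continuation map
\[
 w\colon\cK_1\to\cK_{-1}=\kk_{P_1\times[0,\infty)}.
\]
The upper bound says that the $dr$-component becomes nonpositive when $t$ is replaced by the coordinate $t+sa(r)$. This gives a continuation map
\[
 u\colon\kk_{P_1\times[-s,\infty)}\to\cK_1.
\]
When $t$ is large and $r\le1$, all covectors in $\ms(\cK)$ have $\tau=\sigma=0$. Hence both $u$ and $w$ are isomorphisms for large $t$.

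Let $i$ be the inclusion of $P_1\times(-\infty,0)$ in $\cP\times(-\infty,0)$. It is noncharacteristic for $\cK_1$, and $P_1$ is compact. By adjunction and (M2),
\[
 \mathrm{Hom}\bigl(\kk_{P_1\times[-s,0)},\cK_1\bigr)
 \cong\mathrm{Hom}\bigl(\kk_{[-s,0)},q_*i^!\cK_1\bigr)
 \cong\mathrm{Hom}\bigl(\kk_{[-s,0)},\cA_1[-\dim P]\bigr)=0.
\]
The exact triangle
\[
 \kk_{P_1\times[-s,0)}\longrightarrow\kk_{P_1\times[-s,\infty)}\longrightarrow\kk_{P_1\times[0,\infty)}
\]
now shows that $u$ factors through a map $u'\colon\cK_{-1}\to\cK_1$. The endomorphism $wu'$ of $\cK_{-1}$ is an isomorphism for large $t$. Since the degree zero endomorphisms of $\cK_{-1}$ are scalars, it is the identity.

Thus $\cK_{-1}$ is a retract of $\cK_1$, and $\ms(\cK_{-1})\subset\ms(\cK_1)$. By (K2), this says that $A_1$ vanishes identically. But $A_1=-s$ at a minimum of $H_1$.
\end{proof}

\subsection{The limit}

Put $b(r)=\int_r^\infty c$, so that $0\le b(r)<s/4$ for $r\ge0$. Introduce the coordinate $t'=t-b(r)$, and let $J=(-3s/4,-s/4)$. When $t'\in J$ and $r>0$, we have $-s<t<0$. Let $\cK'$ be the restriction of $\cK$ to this region, viewed as a sheaf on $\cP\times J\times(0,\infty)$.

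All nonzero covectors in $\ms(\cK')$ are of the second kind. Their $(t,r)$-components are
\[
 \tau\,dt-\tau F_r\,dr=\tau\,dt'-\tau\bigl(c(r)+F_r\bigr)\,dr .
\]
By \eqref{eq:F}, the coefficient of $dr$ on the right is nonpositive. We therefore have continuation maps $\cK'_1\to\cK'_2\to\cdots$, and we set
\[
 \cK_\infty=\operatorname*{colim}_{j\to\infty}\cK'_j.
\]
This is a sheaf on $\cP\times J$.

The bundle $P\to N$ lifts to a bundle $\widetilde P\to\widetilde N$ of universal covers. Its fibers are connected, because $\widetilde P$ is connected and $\widetilde N$ is simply connected.

\begin{lemma}\label{lem:constant}
The sheaf $\cK_\infty$ is locally constant when $x$ moves in a fiber of $\widetilde P\to\widetilde N$ while $y$ and $t'$ are held fixed.
\end{lemma}

\begin{proof}
A nonzero covector in $\ms(\cK'_j)$ comes from a point $z$ with $A_j(z)<0$. Such a point lies over $\supp H_j$, and hence so does $\widetilde\chi_j(z)=(x,\xi/\tau)$. Write $\xi_{\mathrm{fib}}$ for the restriction of $\xi$ to the fiber through $x$. Condition \eqref{cd:supp} of Definition \ref{defn:squeeze} gives
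\[
 |\xi_{\mathrm{fib}}|\le\varepsilon_j\tau\quad\text{on }\ms(\cK'_j).
\]
Discarding finitely many terms does not change the colimit. By (M4), it follows that $|\xi_{\mathrm{fib}}|\le\varepsilon\tau$ on $\ms(\cK_\infty)$ for every $\varepsilon>0$. Thus $\xi_{\mathrm{fib}}=0$ there, and (M3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squeeze}]
Let
\[
 \cR=(\widetilde P\times_{\widetilde N}\widetilde P)/\pi\subset\cP.
\]
The map $[x,y]\mapsto y$ makes $\cR$ a fiber bundle over $P$ with connected fibers. It contains $P_1$. Since $g$ is represented by a loop in a fiber, it acts trivially on $\widetilde N$, so $\cR$ also contains $P_g$. Both submanifolds are coverings of $P$.

Let $\cG$ be the restriction of $\cK_\infty$ to $\cR\times\{t'=-s/2\}$. By Lemma \ref{lem:constant}, it is locally constant on each fiber of $\cR\to P$.

Restriction, tensor product and $\Gamma_c$ commute with colimits and with continuation maps. Writing $t_j=-s/2+b(j)$, we obtain for every $g'\in\{1,g\}$ and every local system $L$ on $P_{g'}$
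\begin{equation}\label{eq:colim}
 \Gamma_c(P_{g'};\cG\otimes L)\cong\operatorname*{colim}_{j\to\infty}\;\cA^{g',L}_{(t_j,j)}.
\end{equation}
The transition maps on the right are the continuation maps of $\cA^{g',L}$ along the curve $t'=-s/2$.

For $g'=g$, the right-hand side vanishes for every $L$ by Lemma \ref{lem:traces}. Applying Lemma \ref{lem:sections} first to $P_g$ and then to $P_1$, we conclude that
\[
 \Gamma_c(P_1;\cG)=0.
\]
On the other hand, the curve $t'=-s/2$ stays in the connected region $-s<t<0$. By Lemmas \ref{lem:traces} and \ref{lem:nonzero}, $\cA$ is locally constant and nonzero there. For $g'=1$ and $L=\kk$, the direct system in \eqref{eq:colim} therefore consists of isomorphisms between nonzero complexes. Hence $\Gamma_c(P_1;\cG)\ne0$, which is a contradiction.
\end{proof}

\begin{rmk}
It matters that Lemma \ref{lem:traces}(1) holds for all local systems, including those of infinite rank. They compensate for the topology of the fibers of $\widetilde P\to\widetilde N$, which is why $Q$ need not be aspherical or $\pi_1$-injective.
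\end{rmk}

\section{A cotangent base}\label{ch:base}

The following example is built from units of a number field, as are the Liouville domains of Massot--Niederkr\"uger--Wendl \cite{MNW}. Its fiber is of the kind constructed by Huang \cite{Hua}.

\begin{proof}[Proof of Proposition \ref{prop:base}]
Let $\mathcal O$ be the ring of integers of a totally real cubic field, with real embeddings $\iota_1,\iota_2,\iota_3$. Let $U$ be the group of totally positive units, and put $\ell_i=\log\iota_i$ on $U$. By Dirichlet's theorem, $(\ell_1,\ell_2,\ell_3)$ identifies $U$ with a lattice in the plane of vectors with sum zero. Choose a basis $\epsilon_0,\epsilon_1$ of $U$ such that $\ell_1(\epsilon_0)>0$ and $\ell_2(\epsilon_0),\ell_3(\epsilon_0)<0$.

Consider the open set $\{p_1>0\}\subset T^*\R^3\times T^*\R$, with coordinates $(x,p,\theta,p_\theta)$. The group $\mathcal O\rtimes U$ acts on it, preserving $\lambda_{can}$. An element $(v,\epsilon)$ with $\epsilon=\epsilon_0^j\epsilon_1^m$ acts by
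\[
 x_i\mapsto\iota_i(\epsilon)^{-1}x_i+\iota_i(v),\qquad p_i\mapsto\iota_i(\epsilon)p_i,\qquad\theta\mapsto\theta+m,\qquad p_\theta\mapsto p_\theta .
\]
The action on the variables $(x,\log p_1,\theta)$ is free, proper and cocompact. Let $M$ be the quotient of $\{p_1>0\}$.

For $i=2,3$, set
\[
 a_i=-\ell_i(\epsilon_0)/\ell_1(\epsilon_0)>0,\qquad b_i=-\ell_i(\epsilon_1)-a_i\ell_1(\epsilon_1),\qquad u_i=p_i\,p_1^{a_i}e^{b_i\theta}.
\]
The functions $u_i$ are invariant, so $H=u_2^2+u_3^2+p_\theta^2$ is a proper function on $M$. The Liouville field is complete and satisfies
\[
 dH(Z)=2(1+a_2)u_2^2+2(1+a_3)u_3^2+2p_\theta^2\ge2H.
\]
Thus $M$ is the completion of the Liouville domain $\{H\le1\}$.

The coordinates $(\theta,p_\theta)$ make $M$ a flat bundle over $T^*S^1$. Its fiber is the quotient of $\{p_1>0\}\subset T^*\R^3$ by $\mathcal O\rtimes\langle\epsilon_0\rangle$, which is a Liouville manifold by the same computation. Its monodromy is induced by $\epsilon_1$ and preserves the Liouville form.

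Closed Reeb orbits of $\{H=1\}$ are reparametrized closed orbits of $X_H$. A lift of one to the universal cover joins some point to its image under an element $(v,\epsilon)$. Since $H$ does not depend on $x$, the vector $p$ is constant along the lift. As $p_1>0$, this forces $\iota_1(\epsilon)=1$, and so $\epsilon=1$. The orbit therefore has degree zero over $S^1$.

Finally, along the lift we have
\[
 \frac d{dt}\langle p,x\rangle=2(1+a_2)u_2^2+2(1+a_3)u_3^2 .
\]
If the orbit were contractible, the lift would be closed, so $u_2$ and $u_3$ would vanish along it. Then $p_\theta=\pm1$ and $\theta$ would be strictly monotone, which is impossible on a closed curve.
\end{proof}

\end{document}
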